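\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathcal C_{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of quantitative propagation of smallness\\ for the Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Balc'h and Martin proved that solutions of $-\dv(A\nabla u)+Vu=0$, with $A$ Lipschitz and $V$ bounded, satisfy a three spheres inequality in which the small ball is replaced by any set of positive $(d-1+\delta)$-Hausdorff content. They deduced it from the theorem of Logunov and Malinnikova. We give a direct proof which uses only interior elliptic regularity and the expansion of harmonic functions in homogeneous polynomials. The main step counts the cubes of almost maximal doubling index, at a single scale, by a maximum principle with power weights. One more application of this principle gives their second theorem, on which their spectral estimates rest.
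\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\R^d$, $d\ge1$, and let $u$ solve
\begin{equation}\label{eq:intro}
-\dv(A(x)\nabla u)+V(x)u=0,\qquad x\in\Omega,
\end{equation}
with $A$ symmetric, uniformly elliptic and Lipschitz, and $V$ bounded. We study the inequality
\begin{equation}\label{eq:three}
\sup_{\mathcal K}|u|\le C\Big(\sup_E|u|\Big)^\alpha\Big(\sup_\Omega|u|\Big)^{1-\alpha},\qquad E,\mathcal K\subset\subset\Omega .
\end{equation}
It is classical when $E$ is a ball. For $V=0$, Logunov and Malinnikova \cite{LM18} proved it for every $E$ of positive $(d-1+\delta)$-Hausdorff content, together with a version for $\nabla u$ and sets of dimension slightly below $d-1$. Le Balc'h and Martin \cite{LBM24} treated bounded potentials, and obtained spectral estimates by the method of Burq and Moyano \cite{BM23}. See also \cite{Zhu24} for related work, and \cite{MZ26} for the Laplacian with singular potentials and sets of positive measure.

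The argument of \cite{LBM24} adds a variable to make $V$ nonnegative, divides by a positive solution to remove $V$, and applies \cite{LM18}. The difficulty therefore lies in \cite{LM18}, which in turn relies on several other results. These are the almost monotonicity of the frequency \cite{GL86}, the bound of Hardt and Simon for nodal sets \cite{HS89}, and Logunov's estimate of the number of cubes with large doubling index \cite{Log18a,Log18b}. The last one rests on a simplex lemma and a hyperplane lemma, and thus on stability for the Cauchy problem. The gradient version also needs the estimates of \cite{CNV15} for critical sets.

For $V=0$, the gradient version is now known for all sets of dimension larger than $d-2$. This is due to Foster and Gallegos \cite{FG25} for harmonic functions, and to Teng, Wang and Zhu \cite{TWZ26} for Lipschitz coefficients. The Lipschitz case is also attributed to Jeznach in \cite{CJPP26}; we know his work only from that description and cannot compare with it. The proof of \cite{TWZ26} is the closest to ours. It uses the frequency function on ellipsoids, a simplex lemma proved by a Carleman estimate on annular sectors with an angular weight adapted to the simplex, and a counting argument over intermediate scales.

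The goal of this paper is to prove the two propagation of smallness theorems of \cite{LBM24} from scratch and in a few pages. We use none of the results just listed. In particular we need no positive multiplier, frequency function, nodal set estimate or Cauchy stability, and our only Carleman estimate is the classical one with a radial weight.

\section{Main results}

For $s>0$, the Hausdorff content of a set $E$ is
\[
\CH^s(E)=\inf\Big\{\sum_i r_i^s\ ;\ E\subset\bigcup_iB(x_i,r_i)\Big\}.
\]

\subsection{Propagation of smallness for the Schr\"odinger operator}

A bounded first order term costs nothing in our proof, so we consider
\begin{equation}\label{eq:P}
Pu:=-\dv(A(x)\nabla u)+W(x)\cdot\nabla u+V(x)u=0 .
\end{equation}
The coefficients are real, $A=(a_{ik})$ is symmetric, and in $\Omega$
\begin{equation}\label{eq:hyp}
\Lambda_1^{-1}I\le A\le\Lambda_1I,\qquad |a_{ik}(x)-a_{ik}(y)|\le\Lambda_2|x-y|,\qquad \|W\|_\infty+\|V\|_\infty\le\Lambda_3 .
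\end{equation}
Solutions are taken real valued; otherwise one separates real and imaginary parts. In the three statements below, $\rho,m>0$, and $\mathcal K,E$ are subsets of $\Omega$ at distance at least $\rho$ from $\partial\Omega$. The constants $C>0$ and $\alpha\in(0,1)$ depend only on $\Omega,\Lambda_1,\Lambda_2,\Lambda_3,\rho,m,\delta$.

For $W=0$, the first statement is the main theorem of Le Balc'h and Martin \cite[Theorem 2.1]{LBM24}.

\begin{theorem}\label{thm:1}
Let $\delta>0$ and assume $\CH^{d-1+\delta}(E)\ge m$. Every weak solution $u\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ of \eqref{eq:P} satisfies
\[
\sup_{\mathcal K}|u|\le C\Big(\sup_E|u|\Big)^\alpha\Big(\sup_\Omega|u|\Big)^{1-\alpha}.
\]
\end{theorem}

If the gradient is observed too, one gains a dimension.

\begin{theorem}\label{thm:2}
Let $d\ge2$, $\delta>0$ and assume $\CH^{d-2+\delta}(E)\ge m$. Every weak solution $u\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ of \eqref{eq:P} satisfies
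\[
\sup_{\mathcal K}\big(|u|+|\nabla u|\big)\le C\Big(\sup_E\big(|u|+|\nabla u|\big)\Big)^\alpha\Big(\sup_\Omega|u|\Big)^{1-\alpha}.
\]
\end{theorem}

The next corollary contains \cite[Theorem 2.2]{LBM24}, where $\delta$ is limited by a small dimensional constant.

\begin{corollary}\label{cor}
Let $\delta\in[0,1)$ and assume $\CH^{d-\delta}(E)\ge m$. Let $\kappa=\kappa(x)$ be $\Lambda_2$-Lipschitz with $\Lambda_1^{-1}\le\kappa\le\Lambda_1$, and put $\hat\Omega=\Omega\times(-1,1)$. If $\hat u\in W^{1,2}(\hat\Omega)\cap L^\infty(\hat\Omega)$ solves
\[
-\dv_x(A\nabla_x\hat u)-\kappa\,\partial_{tt}\hat u+V\hat u=0\ \text{ in }\hat\Omega,\qquad \hat u(\cdot,0)=0\ \text{ in }\Omega,
\]
then
\[
\sup_{x\in\mathcal K}|\partial_t\hat u(x,0)|\le C\Big(\sup_{x\in E}|\partial_t\hat u(x,0)|\Big)^\alpha\|\hat u\|_{L^\infty(\hat\Omega)}^{1-\alpha}.
\]
\end{corollary}

The proof has three steps.

\medskip
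\textbf{A maximum principle.} At small scales and for large $\tau$, the function $|u(y)|/|y-x|^\tau$ obeys the maximum principle away from $x$, up to a factor $e^{\eps\tau}$. This already implies that the doubling index $N$ is almost monotone.

\medskip
\textbf{Counting at one scale.} Divide a cube into $L^d$ subcubes, and let $x_1,\dots,x_n$ be points where the index has hardly dropped. When $N$ is large, the maximum principle shows that, after normalization, $|u(y)|$ is essentially at most $\min_i|y-x_i|^N$. But $u$ must be large at some point $y_0$ of a ball around the barycentre of the $x_i$. This forces half of the $x_i$ into a thin slab orthogonal to the direction of $y_0$, so $n\le CL^{d-1}$. Shifting the pole of the weight gives a second thin direction, so $n\le CL^{d-2}$. Bounded $N$ is handled by compactness.

\medskip
\textbf{Choice of one point.} By this count and Markov's inequality, the index decays geometrically along the cubes containing some point $x\in E$. A telescoping product then bounds $u$ from below at $x$.

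\medskip
Several of these ideas are not ours. Counting subcubes of large index, and comparing balls centred at given points with a ball centred at their barycentre, come from \cite{Log18a}. Their use for \eqref{eq:three} comes from \cite{LM18}. The third step, with a high power of the index and a stopping threshold, is a variant of the selection in \cite{TWZ26}; a related use of Markov's inequality is in \cite{CJPP26}. The idea that an annular Carleman estimate yields codimension two is also in \cite{TWZ26}. Our treatment of bounded $N$ is the usual cone splitting argument, see \cite{CNV15,TWZ26}. What we contribute is the second step for large $N$, together with the observation that one maximum principle suffices for the whole proof.

\subsection{Spectral estimates}

The spectral estimates of \cite[Theorems 2.3 and 2.7]{LBM24} are derived in Section~4 of that paper from its Theorem 2.2. Corollary \ref{cor} can be used there instead, and we do not repeat these deductions. We do not claim the range $\delta<1$ as new, since it can also be reached by combining \cite{TWZ26} with the reduction of \cite{LBM24}.

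\section{Proof of propagation of smallness}

We prove Theorems \ref{thm:1} and \ref{thm:2} together. Fix $j\in\{1,2\}$ with $j\le d$, and set
\[
J_1u=|u|,\qquad J_2u=|u|+|\nabla u|,\qquad M_u(x,r)=\Big(\frac1{|B(x,r)|}\int_{B(x,r)}u^2\Big)^{1/2}.
\]
We write $M$ for $M_u$ when there is no ambiguity. For $0<\eta\le1/2$, an \emph{$\eta$-solution} in an open set is a $W^{1,2}$ weak solution of an equation \eqref{eq:P} such that
\[
|A-I|+|\nabla A|+|W|+|V|\le\eta\quad\text{almost everywhere}.
\]
If $u$ is an $\eta$-solution and $0<t\le1$, so is $u(x+t\,\cdot)$. We take two classical facts for granted.

\medskip
\textbf{Interior regularity} \cite[Theorems 8.8, 8.17 and Corollary 8.36]{GT01}. An $\eta$-solution in $B(x,R)$ belongs to $W^{2,2}_{\rm loc}\cap C^{1,1/2}_{\rm loc}$, and
\begin{equation}\label{eq:reg}
\|u\|_{C^{1,1/2}(B(x,r))}\le C(d,r,R)\,\|u\|_{L^2(B(x,R))},\qquad 0<r<R.
\end{equation}
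Hence, if $\eta_\ell\to0$, a sequence of $\eta_\ell$-solutions which is locally bounded in $L^2$ has a subsequence converging in $C^1_{\rm loc}$ to a harmonic function.

\medskip
\textbf{Harmonic functions.} Let $v\not\equiv0$ be harmonic and square integrable in $B(x,R)$. The homogeneous terms of its Taylor series at $x$ are orthogonal on spheres, so
\begin{equation}\label{eq:harm}
M_v(x,r)^2=\sum_{i\ge0}c_ir^{2i},\qquad 0<r\le R,
\end{equation}
where $c_i\ge0$, with $c_i=0$ exactly when the term of degree $i$ vanishes. Thus $\log M_v(x,r)$ is convex in $\log r$, and strictly convex unless $v$ is a homogeneous polynomial in $y-x$.

\subsection{A maximum principle with power weights}

For an open set $G$, put $G_\eps=\{y\in G\,;\ \dist(y,\partial G)<\eps\}$.

\begin{lemma}\label{lem:max}
Let $R>1$ and $0<\eps\le1$. There exist $\eta>0$ and $\tau_0\ge1$, depending only on $d,R,\eps$, such that the following holds for every $\eta$-solution $u$ in $B(x,R)$, every $\tau\ge\tau_0$ and every $a>0$.
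\begin{enumerate}
\item[(i)] If $G\subset\{1/2<|y-x|<R\}$ is open and $|u(y)|\le a|y-x|^\tau$ in $G_\eps$, then
\[
|u(y)|\le ae^{\eps\tau}|y-x|^\tau\quad\text{in }G.
\]
\item[(ii)] If $1\le r\le R$, $M(x,r)\le ar^\tau$ and $M(x,R)\le aR^\tau$, then
\[
|u(y)|\le ae^{\eps\tau}\max(r,|y-x|)^\tau\quad\text{for }|y-x|\le R-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x=0$ and $a=1$. Put $\gamma=\eps/20$ and $D=\{1/2<|y|<R\}$. Constants depend only on $d,R,\eps$. Let $\psi(y)=(1-|y|^{-\beta})/\beta$, with $\beta>0$ so small that $|\psi-\log|y||\le\gamma$ in $D$.

\medskip
\emph{Step 1: the Carleman estimate.} We claim that for $\eta$ small and $\tau$ large,
\begin{equation}\label{eq:carl}
\|e^{-\tau\psi}f\|_{L^2}\le\|e^{-\tau\psi}Pf\|_{L^2}\quad\text{for all $f\in W^{2,2}$ with compact support in $D$.}
\end{equation}
This is classical, see \cite[Chapter VIII]{Hor63}; we include the computation. Set
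\[
w=e^{-\tau\psi}f,\quad X=A\nabla\psi,\quad b=X\cdot\nabla\psi,\quad h=\Delta\psi-(2+\beta)|y|^{-2-\beta},
\]
\[
S=\dv(A\nabla w)+\tau^2bw,\qquad T=2X\cdot\nabla w+hw,\qquad \|w\|_\tau^2=\int\big(|\nabla w|^2+\tau^2w^2\big).
\]
Then $-e^{-\tau\psi}Pf=S+\tau T+O(|\nabla w|+\tau|w|)$. Integrating by parts, with summation over repeated indices,
\begin{align*}
\int ST={}&\int\big(\dv(a_{ik}X)-ha_{ik}\big)\partial_iw\,\partial_kw-2\int a_{ik}\,\partial_iX_l\,\partial_kw\,\partial_lw\\
&+\tau^2\int\big(hb-\dv(bX)\big)w^2-\int w\,A\nabla w\cdot\nabla h .
\end{align*}
The last integral is $O(\tau^{-1})\|w\|_\tau^2$. Replacing $A$ by $I$ in the others costs $O(\eta)\|w\|_\tau^2$ and leaves the integrand
\[
(\Delta\psi-h)\big(|\nabla w|^2-\tau^2|\nabla\psi|^2w^2\big)-2D^2\psi(\nabla w,\nabla w)-2\tau^2D^2\psi(\nabla\psi,\nabla\psi)\,w^2 .
\]
Since $\nabla\psi=|y|^{-2-\beta}y$ and $D^2\psi=|y|^{-2-\beta}\big(I-(2+\beta)\,y\otimes y/|y|^2\big)$, this is at least
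\[
\beta|y|^{-2-\beta}\big(|\nabla w|^2+\tau^2|\nabla\psi|^2w^2\big).
\]
So for $\eta$ small and $\tau$ large, $\|S+\tau T\|_{L^2}^2\ge4\tau\int ST\ge c\tau\|w\|_\tau^2$. Therefore $\|e^{-\tau\psi}Pf\|_{L^2}\ge(\sqrt{c\tau}-C)\|w\|_\tau$, and \eqref{eq:carl} follows.

\medskip
\emph{Step 2: proof of (i).} We show a little more: for open $G\subset D$,
\begin{equation}\label{eq:more}
|u|\le|y|^\tau\text{ in }G_{3\gamma}\quad\Longrightarrow\quad|u|\le e^{7\gamma\tau}|y|^\tau\text{ in }G.
\end{equation}
Mollifying an indicator function gives a smooth $\chi$ which vanishes outside $G\setminus G_\gamma$, equals $1$ on $G\setminus G_{2\gamma}$, and satisfies $\|\chi\|_{C^2}\le C$. The function $P(\chi u)$ vanishes except at points $y\in G$ with $\gamma\le\dist(y,\partial G)\le2\gamma$. At such a point $B(y,\gamma)\subset G_{3\gamma}$, so \eqref{eq:reg} gives
\[
|P(\chi u)|\le C(|u|+|\nabla u|)\le C(|y|+\gamma)^\tau\le Ce^{2\gamma\tau}|y|^\tau .
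\]
By \eqref{eq:carl}, $\|e^{-\tau\psi}\chi u\|_{L^2}\le Ce^{3\gamma\tau}$. If now $y\in G\setminus G_{3\gamma}$, then $\chi=1$ and $e^{\tau\psi}\le e^{3\gamma\tau}|y|^\tau$ on $B(y,\gamma)$. By \eqref{eq:reg} again, $|u(y)|\le Ce^{6\gamma\tau}|y|^\tau$. This gives \eqref{eq:more} for large $\tau$.

\medskip
\emph{Step 3: proof of (ii).} By \eqref{eq:reg} on balls of radius $\gamma$, we have $|u|\le Cr^\tau$ in $B(0,r-\gamma)$ and $|u|\le CR^\tau$ in $B(0,R-\gamma)$. Take $G=\{r-4\gamma<|y|<R-\gamma\}$. In $G_{3\gamma}$ we get $|u|\le C(|y|+4\gamma)^\tau\le Ce^{8\gamma\tau}|y|^\tau$. By \eqref{eq:more}, $|u|\le Ce^{15\gamma\tau}|y|^\tau$ in $G$. It remains to take $\tau_0$ so large that $C\le e^{5\gamma\tau_0}$.
\end{proof}

\subsection{Growth on concentric balls}

From now on $L\ge20d$ is an integer. The first lemma is the almost monotonicity of the doubling index.

\begin{lemma}\label{lem:growth}
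For $0<\eps\le1$ there exists $\eta=\eta(d,L,\eps)>0$ with the following property. If $u$ is an $\eta$-solution in $B(x,L^2)$, $N\ge1/2$ and $M(x,L^2)\le L^NM(x,L)$, then
\[
M(x,r)\ge e^{-\eps N}(r/L)^NM(x,L),\qquad 1\le r\le L.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of $\eta$-solutions $u$ with $\eta\to0$, and of numbers $N\ge1/2$ and $r\in[1,L]$ (we omit the index), such that
\begin{equation}\label{eq:fail}
M(x,L)=1,\qquad M(x,L^2)\le L^N,\qquad M(x,r)\le e^{-\eps N}(r/L)^N .
\end{equation}
If $N$ is bounded along a subsequence, we pass to the limit, using Fatou's lemma on $B(x,L^2)$. We obtain a harmonic function satisfying \eqref{eq:fail} for some $N\ge1/2$ and $r\in[1,L]$, which contradicts the convexity given by \eqref{eq:harm}.

If $N\to\infty$, define $\sigma$ by $L^\sigma=e^{\eps/2}$, and put $\tau=(1+\sigma)N$ and $a=e^{-\eps N/2}L^{-\tau}$. By \eqref{eq:fail}, $M(x,r)\le ar^\tau$ and $M(x,L^2)\le aL^{2\tau}$. Far enough in the sequence, Lemma \ref{lem:max}(ii) applies with $R=L^2$ and with $\eps/(4+4\sigma)$ in place of $\eps$. It gives $|u|\le e^{-\eps N/4}<1$ in $B(x,L)$, which contradicts $M(x,L)=1$.
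\end{proof}

The second lemma says that slow growth rules out vanishing to order $j$.

\begin{lemma}\label{lem:small}
There exist $\eta,C>0$, depending only on $d$ and $L$, such that every $\eta$-solution in $B(x,L^2)$ with $M(x,L^2)\le L^{j-1/2}M(x,L)$ satisfies $M(x,L)\le C\,J_ju(x)$.
\end{lemma}

\begin{proof}
Otherwise compactness yields a harmonic function $v$ with $M_v(x,L)=1$, $M_v(x,L^2)\le L^{j-1/2}$ and $J_jv(x)=0$. Then $c_i=0$ for $i<j$ in \eqref{eq:harm}, so $M_v(x,L^2)\ge L^j$, a contradiction.
\end{proof}

\subsection{Counting the cubes of almost maximal index}

Let $Q_0=[-\frac1{2L},\frac1{2L}]^d$. Divide it into $L^d$ equal closed cubes, its \emph{children}, and repeat. A cube of generation $k$ has side $L^{-k-1}$.

In this subsection $u$ is an $\eta$-solution in $B(0,2L^2)$ with $M(x,L)>0$ for all $x\in Q_0$. For $\eta$ small, Lemma \ref{lem:growth} and induction give $M(x,L^{1-k})>0$ for all $k\ge0$. The \emph{index} of a cube $Q$ of generation $k$ is
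\[
N(Q)=\max_{x\in Q}\ \log_L\frac{M(x,L^{2-k})}{M(x,L^{1-k})} .
\]
Note that the balls are much larger than the cube. By Lemma \ref{lem:growth} with $r=1$, rescaled, if $\eta\le\eta(d,L,\eps)$ and $N(Q)\ge1/2$, then
\begin{equation}\label{eq:mono}
N(q)\le(1+\eps)N(Q)\quad\text{for every child $q$ of $Q$.}
\end{equation}

\begin{proposition}\label{prop:count}
There is a constant $C_d\ge20d$, depending only on $d$, such that for every integer $L\ge C_d$ there exist $\theta\in(0,1)$ and $\eta>0$, depending only on $d$ and $L$, with the following property. If $N(Q)\ge j-1/2$, then at most $C_dL^{d-j}$ children $q$ of $Q$ satisfy $N(q)\ge\theta N(Q)$.
\end{proposition}

\begin{proof}
By rescaling we may assume $Q=Q_0$. Put $N=N(Q_0)$. Let $\eta$ and $\tau_0$ be such that Lemma \ref{lem:max} (with $R=L$) and Lemma \ref{lem:growth} hold with $\eps=L^{-2}$. In Steps 1 and 2 we assume $N\ge\tau_0$ and take $\theta=1-L^{-3}$. In these two steps all constants depend only on $d$, and not on $L$.

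\medskip
\emph{Step 1: large index, one thin direction.} Suppose that $n\ge1$ children satisfy $N(q)\ge\theta N$. In each of them choose a point $x_i$ with
\begin{equation}\label{eq:bad}
M(x_i,1)\le L^{-\theta N}M(x_i,L).
\end{equation}
The barycentre of $x_1,\dots,x_n$ lies in $Q_0$. We move the origin there, so that $\sum_ix_i=0$ and $|x_i|\le\sqrt d/L$. Normalize $M(0,L)=L^N$ and set $\phi=N^{-1}\log|u|$.

Lemma \ref{lem:growth} at the origin gives $M(0,4)\ge e^{-N/L^2}4^N$. Hence there is a point $y_0$ with
\begin{equation}\label{eq:y0}
|y_0|\le4,\qquad\phi(y_0)\ge\log4-L^{-2}.
\end{equation}
Next apply Lemma \ref{lem:growth} at $x_i$ with $r=L-\sqrt d/L$. Since $B(x_i,r)\subset B(0,L)$ and $N\ge1$,
\[
M(x_i,L)\le e^{N/L^2}(L/r)^{N+d/2}M(0,L)\le e^{CN/L^2}L^N .
\]
By \eqref{eq:bad} we also have $M(x_i,1)\le e^{CN/L^2}$. So Lemma \ref{lem:max}(ii), with $r=1$ and $\tau=N$, gives
\begin{equation}\label{eq:upper}
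\phi(y)\le\log\max(1,|y-x_i|)+CL^{-2},\qquad|y|\le8,\quad 1\le i\le n .
\end{equation}
If $C_d$ is large, \eqref{eq:y0} and \eqref{eq:upper} imply $|y_0|>3$.

Consider the seminorm
\[
\nu(y)=\frac1{2n}\sum_{i=1}^n|x_i\cdot y| .
\]
As $\sum_ix_i=0$, it is the mean of the positive parts of the numbers $x_i\cdot y$, so $\nu(y)\le\max_ix_i\cdot y$. For $|y|\ge2$ we have $\log|y-x_i|\le\log|y|-x_i\cdot y/|y|^2+CL^{-2}$. Choosing the best $i$ in \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:key}
\phi(y)\le\log|y|-\frac{\nu(y)}{|y|^2}+CL^{-2},\qquad2\le|y|\le8 .
\end{equation}
Let $\xi=y_0/|y_0|$. Comparing \eqref{eq:key} at $y_0$ with \eqref{eq:y0} gives
\begin{equation}\label{eq:xi}
\nu(\xi)\le CL^{-2}.
\end{equation}
By Markov's inequality, at least $n/2$ of the points $x_i$ satisfy $|x_i\cdot\xi|\le CL^{-2}$. The corresponding children, of side $L^{-2}$, lie in a box with one side $CL^{-2}$ and $d-1$ sides $CL^{-1}$. Comparing volumes, $n\le CL^{d-1}$.

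\medskip
\emph{Step 2: large index, a second thin direction.} This step is needed only for $j=2$. Let $\zeta$ minimize $\nu$ among the unit vectors orthogonal to $\xi$, and put $t=\nu(\zeta)/2\le\sqrt d/L$. Write $y'=y-(y\cdot\xi)\xi$. By \eqref{eq:xi}, $\nu(y)\ge2t|y'|-CL^{-2}$ for $|y|\le8$.

On the half annulus $G=\{2<|y|<8,\ y\cdot\xi>0\}$, which contains $y_0$, we compare $\phi$ with
\[
\Psi(y)=\Big(1+\frac t4\Big)\log|y+t\xi|=\log|y|+t\Big(\frac{y\cdot\xi}{|y|^2}+\frac{\log|y|}4\Big)+O(L^{-2}).
\]
Since $|y'|+y\cdot\xi\ge|y|$ in $G$, \eqref{eq:key} gives
\[
\phi-\Psi\le-tg+CL^{-2}\ \text{ in }G,\qquad\text{where}\quad g(y)=\frac1{|y|}+\frac{\log|y|}4+\frac{|y'|}{|y|^2}.
\]
On $\overline G$, the function $g$ attains its minimum only at $4\xi$, which is at distance $2$ from $\partial G$. So $g\ge g(4\xi)+c$ in $G_1$, with an absolute constant $c>0$. Lemma \ref{lem:max}(i), with pole $x=-t\xi$ and $\tau=(1+t/4)N$, now yields
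\[
\phi(y_0)-\Psi(y_0)\le-t\,g(4\xi)-ct+CL^{-2}.
\]
On the other hand $\Psi(y_0)\le\Psi(4\xi)=\log4+t\,g(4\xi)+O(L^{-2})$, so \eqref{eq:y0} gives
\[
\phi(y_0)-\Psi(y_0)\ge-t\,g(4\xi)-CL^{-2}.
\]
Hence $t\le CL^{-2}$, and therefore $\nu(\xi)+\nu(\zeta)\le CL^{-2}$. As in Step 1, at least half of the chosen children lie in a box with two sides $CL^{-2}$ and $d-2$ sides $CL^{-1}$. Thus $n\le CL^{d-2}$.

\medskip
\emph{Step 3: bounded index.} We take $C_d$ large enough for the previous steps, and such that an affine subspace of dimension $d-j$ meets at most $C_dL^{d-j}$ children. It remains to treat $j-1/2\le N\le\tau_0$, for which we may increase $\theta$ and decrease $\eta$.

Suppose that no choice works. Then there are $\eta_\ell$-solutions $u_\ell$, with $\eta_\ell\to0$ and indices $N_\ell\to N\in[j-1/2,\tau_0]$ on $Q_0$, and a fixed family of more than $C_dL^{d-j}$ children $q$, containing points $x_{q,\ell}\to x_q$ such that
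\[
M_{u_\ell}(x_{q,\ell},L)\ge L^{(1-1/\ell)N_\ell}M_{u_\ell}(x_{q,\ell},1).
\]
Normalize $M_{u_\ell}(0,L)=1$. The bound on the index shows that $M_{u_\ell}(0,L^2)$ is bounded. Hence so are $M_{u_\ell}(x,L)$, and then $M_{u_\ell}(x,L^2)$, for $x\in Q_0$. A subsequence therefore converges in the connected open set $\bigcup_{x\in Q_0}B(x,L^2)$ to a harmonic function $v\not\equiv0$. Using Fatou's lemma for the first inequality,
\[
M_v(x_q,L^2)\le L^NM_v(x_q,L),\qquad M_v(x_q,L)\ge L^NM_v(x_q,1).
\]
By \eqref{eq:harm}, $v$ is a polynomial which is homogeneous of degree $N$ about every $x_q$. Subtracting Euler's identities $(y-x_q)\cdot\nabla v=Nv$ gives $(x_q-x_{q'})\cdot\nabla v\equiv0$ for all $q,q'$ in the family.

By the choice of $C_d$, the vectors $x_q-x_{q'}$ span a space of dimension at least $d-j+1$. So $v$ is constant if $j=1$. If $j=2$, it is a harmonic function of one linear variable, hence affine. In both cases $N\le j-1$, a contradiction.
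\end{proof}

\subsection{Propagation of smallness}

Let $\delta>0$ and $s=d-j+\delta$. We first prove a local statement.

\begin{proposition}\label{prop:local}
There exist $L$ and $\eta$, depending only on $d$ and $\delta$, such that for every $m>0$ there are $C>0$ and $\alpha\in(0,1)$, depending only on $d,\delta,m$, with the following property. If $u$ is an $\eta$-solution in $B(0,2L^2)$ with $|u|\le1$, and $E\subset Q_0$ satisfies $\CH^s(E)\ge m$, then
\[
\sup_{B(0,1)}J_ju\le C\Big(\sup_EJ_ju\Big)^\alpha .
\]
\end{proposition}

\begin{proof}
We choose the parameters in the following order. Fix $L\ge C_d$ with $2C_dL^{d-j}+1\le L^s/4$, and let $\theta$ be given by Proposition \ref{prop:count}. Fix $p\ge1$ with $L^d\theta^p\le1$, and then $\eps>0$ with $(1+\eps)^p\le2$. Finally take $\eta$ so small that \eqref{eq:mono}, Lemma \ref{lem:small} and Proposition \ref{prop:count} hold.

Let $a=\min_{x\in Q_0}M(x,L)\le1$. By \eqref{eq:reg}, $\sup_{B(0,1)}J_ju\le Ca$. So we may assume $a>0$, and it suffices to find $x\in E$ with $a\le C(J_ju(x))^\alpha$. Write $a=L^{-N_0}$. Since $|u|\le1$, we have $N(Q_0)\le N_0$.

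Call a cube \emph{active} if it and all its ancestors have index at least $j-1/2$. If $Q$ is active, \eqref{eq:mono} and Proposition \ref{prop:count} give
\[
\sum_{q\text{ active child of }Q}N(q)^p\le\big(2C_dL^{d-j}+L^d\theta^p\big)N(Q)^p\le\frac{L^s}4N(Q)^p .
\]
By induction, the sum of $N(Q)^p$ over the active cubes of generation $k$ is at most $4^{-k}L^{ks}N_0^p$.

Call an active cube of generation $k$ \emph{heavy} if $N(Q)^p>\frac4m2^{-k}N_0^p$. There are at most $\frac m42^{-k}L^{ks}$ such cubes, and each lies in a ball of radius $L^{-k}$. The union of all heavy cubes thus has $s$-content at most $m/2$. Hence some $x\in E$ lies in no heavy cube.

Choose cubes $Q_0\supset Q_1\supset\cdots$ containing $x$, with $Q_i$ of generation $i$. As long as $Q_i$ is active,
\[
\tfrac12\le N(Q_i)\le(4/m)^{1/p}\,2^{-i/p}N_0 .
\]
So there is a first $k\ge0$ for which $Q_k$ is not active. Then $N(Q_k)<j-1/2$, and $\sum_{i=1}^kN(Q_i)\le C_1N_0+2$ with $C_1=C_1(p,m)>0$. We use the definition of the index $k$ times, and then Lemma \ref{lem:small} for $u(x+L^{-k}\,\cdot)$:
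\[
a\le M(x,L)\le L^{\sum_{i=1}^kN(Q_i)}M(x,L^{1-k})\le Ca^{-C_1}J_ju(x).
\]
This is the required bound, with $\alpha=1/(1+C_1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Normalize $\sup_\Omega|u|=1$. Fix a connected compact set $F\subset\Omega$, depending only on $\Omega$ and $\rho$, which contains all points of $\Omega$ at distance at least $\rho$ from $\partial\Omega$. Let $L$ and $\eta$ be as in Proposition \ref{prop:local}.

For $z\in F$ put $\Phi(y)=z+tA(z)^{1/2}y$. The function $u\circ\Phi$ solves an equation \eqref{eq:P} with principal coefficient $A(z)^{-1/2}A(\Phi(y))A(z)^{-1/2}$, which equals $I$ at the origin and has gradient $O(t)$. The lower order coefficients are $O(t)$ too. So we can fix $t>0$, depending only on $\Omega,\rho,\delta$ and the constants in \eqref{eq:hyp}, such that $u\circ\Phi$ is an $\eta$-solution in $B(0,2L^2)$ for every $z\in F$.

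With $r=t/(2L\sqrt{\Lambda_1})$, we have $B(z,r)\subset\Phi(Q_0)$ and $B(z,2r)\subset\Phi(B(0,1))$. Cover $F$ by $n$ balls $B(z_i,r/2)$ with $z_i\in F$. Since $\Phi$ changes contents and $J_j$ by bounded factors, Proposition \ref{prop:local} gives
\begin{equation}\label{eq:step}
\sup_{B(z_i,2r)}J_ju\le C\Big(\sup_{E'}J_ju\Big)^\alpha\quad\text{whenever }E'\subset B(z_i,r)\text{ and }\CH^s(E')\ge m/n .
\end{equation}
By subadditivity, \eqref{eq:step} applies to $E'=E\cap B(z_{i_0},r/2)$ for some $i_0$. In particular every ball of radius $r$ has content at least $m/n$.

If $B(z_i,r/2)$ meets $B(z_l,r/2)$, then $B(z_l,r)\subset B(z_i,2r)$. So \eqref{eq:step} with $E'=B(z_l,r)$ carries the estimate from $B(z_i,2r)$ to $B(z_l,2r)$. As $F$ is connected, each ball of the cover is the end of a chain of $n$ such balls starting at $B(z_{i_0},r/2)$, with repetitions allowed. Hence
\[
\sup_{\mathcal K}J_ju\le\sup_FJ_ju\le C\Big(\sup_EJ_ju\Big)^{\alpha^n}.
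\]
This is Theorem \ref{thm:1} for $j=1$ and Theorem \ref{thm:2} for $j=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\kappa$ does not depend on $t$, the function $\hat u$ solves \eqref{eq:P} in $\hat\Omega\subset\R^{d+1}$, with the block diagonal matrix $\operatorname{diag}(A,\kappa)$. The sets $E\times\{0\}$ and $\mathcal K\times\{0\}$ are at distance at least $\min(\rho,1)$ from $\partial\hat\Omega$. The first has content at least $m$ in dimension $d-\delta=(d+1)-2+(1-\delta)$. On $\{t=0\}$ we have $|\hat u|+|\nabla\hat u|=|\partial_t\hat u|$. The result is therefore Theorem \ref{thm:2} in dimension $d+1$, with $1-\delta$ in place of $\delta$.
\end{proof}

\end{document}
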